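\documentclass[a4paper]{amsart}
\usepackage{amssymb}


\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\cz{\mathbb{C}}
\def\rz{\mathbb{R}}
\def\nz{\mathbb{N}}
\def\bp{\mathbf{p}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\balpha{\boldsymbol{\alpha}}
\def\bsigma{\boldsymbol{\sigma}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\gh{\mathfrak{h}}
\def\gH{\mathfrak{H}}
\def\rd{\mathrm{d}}
\def\re{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}

\title[Scott Correction in the Furry Picture]{Heavy Atoms in the Furry
  Picture: a Short Proof of the Scott Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Handrek and Siedentop's formula for the
  Scott correction in the Furry picture, uniformly in the coupling
  constant $Z/c<1$. The relativistic atom is compared directly with
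  the Schr\"odinger atom by two elementary inequalities for the upper
  components of Dirac spinors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The statistical theory of Thomas \cite{Thomas} and Fermi \cite{Fermi}
assigns an energy of order $Z^{7/3}$ to a neutral atom of nuclear
charge $Z$. Lieb and Simon \cite{LS} proved that this is the leading
term of the Schr\"odinger ground state energy. Scott \cite{Scott} had
argued that the innermost electrons add $Z^2/2$ to it. His prediction
was established by Hughes \cite{Hughes} (lower bound) and by Siedentop
and Weikard \cite{SW87,SW89} (both bounds). Fefferman and Seco
\cite{FS90,FS94} then obtained the term of order $Z^{5/3}$.

The electrons responsible for Scott's term have velocities of order
$Z$. Schwinger \cite{Schwinger} therefore expected its coefficient to
change when $Z$ is comparable to the velocity of light $c$. For the
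Chandrasekhar operator this was proved by Solovej, S{\o}rensen, and
Spitzer \cite{SSS} and by Frank, Siedentop, and Warzel \cite{FSW08}.
The latter authors also treated the Brown-Ravenhall operator
\cite{FSW09}. Handrek and Siedentop \cite{HS} reached the Furry
picture, in which the coefficient is given by the eigenvalues of the
Coulomb-Dirac operator. Their theorem is the starting point for the
Scott correction in Dirac-Fock theory (Fournais, Lewin, and Triay
\cite{FLT}). Related work concerns the density near the nucleus (Merz
and Siedentop \cite{MeS}) and other choices of the Dirac sea (Meng and
Siedentop \cite{MnS}). See \cite{FMS} for a review.

The proof in \cite{HS}, the only one we know of, passes through the
Brown-Ravenhall operator. It compares three spectral projections by
resolvent integrals, extends a min-max principle in spectral gaps, and
uses the spectral shift bounds of \cite{FSW09} together with the Macke
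orbitals of \cite{SW87}. The proof below needs none of these, and it
does not use Thomas-Fermi theory. Apart from the solution of the
hydrogen atom and the standard facts collected in the appendices, its
only input is the statement of the non-relativistic Scott correction,
on which \cite{HS} relies as well. That statement enters in the last
step only.

\subsection{The Energy Form}

We use atomic units, write $r=|\bx|$ and $\bp=-\mathrm{i}\nabla$, and
assume throughout that $Z\in\nz$ and $0<\gamma:=Z/c<1$. Let
$\gh:=L^2(\rz^3:\cz^2)$ and $\gH:=\gh\oplus\gh$. We call $u$ the upper
component of $(u,v)\in\gH$. The free Dirac operator and the
Coulomb-Dirac operator in $\gH$ are
\[
  D_0:=c\balpha\cdot\bp+c^2\beta
  =\begin{pmatrix}c^2&c\bsigma\cdot\bp\\ c\bsigma\cdot\bp&-c^2\end{pmatrix},
  \qquad D:=D_0-\frac Zr .
\]
Here $D$ is the distinguished self-adjoint realization. Its domain
contains $H^1$, and its form domain is $H^{1/2}$ (Nenciu
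\cite{Nenciu}; see also \cite{MM}). Let $\Lambda$ be its spectral
projection for $(0,\infty)$. The one-particle operators of the Furry
atom and of the Schr\"odinger atom are
\[
  h^F:=D-c^2\ \text{ in }\Lambda\gH,\qquad
  h^S:=\tfrac12\bp^2-\frac Zr\ \text{ in }\gh .
\]
For $\#\in\{F,S\}$ the ground state energy is
\begin{equation}\label{energy}
  E^\#:=\inf_\Psi\Big\langle\Psi,\Big(\sum_{\nu=1}^Zh^\#_\nu
  +\sum_{1\leq\nu<\nu'\leq Z}\frac1{|\bx_\nu-\bx_{\nu'}|}\Big)\Psi\Big\rangle ,
\end{equation}
where $\Psi$ runs over the normalized vectors in the $Z$-fold
antisymmetric tensor product of the form domain of $h^\#$. In
\cite{HS} the orbitals are taken from $\Lambda\mathcal S$, with
$\mathcal S$ the Schwartz space. This gives the same infimum, since
$\Lambda\mathcal S$ is dense in $\Lambda H^{1/2}$ and the form is
continuous in $H^{1/2}$ by Kato's inequality $1/r\leq\frac\pi2|\bp|$.

\subsection{Main Result}

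Let $\lambda^\#_1\leq\lambda^\#_2\leq\dots$ be the negative eigenvalues
of $h^\#$, repeated according to multiplicity. By scaling,
\begin{equation}\label{shift}
  s^D(\gamma):=Z^{-2}\sum_{i=1}^\infty(\lambda^F_i-\lambda^S_i)
\end{equation}
depends only on $\gamma$. It is the spectral shift function of
\cite{HS}. We write $E_\mathrm{TF}(Z)=E_\mathrm{TF}(1)Z^{7/3}$ for the
Thomas-Fermi energy. The letter $C$ denotes constants that are
independent of $Z$, of $c$, and of all quantum numbers.

\begin{theorem}[Handrek and Siedentop]\label{main}
  For all $Z\in\nz$ and $\gamma=Z/c\in(0,1)$,
  \[
    \big|E^F-E_\mathrm{TF}(Z)-\big(\tfrac12+s^D(\gamma)\big)Z^2\big|
    \leq CZ^{47/24}.
  \]
\end{theorem}

We deduce it from the following comparison of the two atoms.

\begin{theorem}\label{comparison}
  For all $Z\in\nz$ and $\gamma=Z/c\in(0,1)$,
  \[
    \big|E^F-E^S-s^D(\gamma)Z^2\big|\leq CZ^{21/11}.
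  \]
\end{theorem}

To prove Theorem \ref{comparison} we show that, up to the stated
error, each $E^\#$ is the sum of two terms. The first is the sum of the
eigenvalues of $h^\#$ with low angular momentum. The second is the
infimum of a non-relativistic functional of the remaining electrons.
It is the same for both atoms, so we never have to compute it. We pass
between the two one-particle spaces by the contraction $(u,v)\mapsto u$
and its adjoint $u\mapsto\Lambda(u,0)$. Lemmata \ref{down} and
\ref{up} show that, at angular momentum $j$, these maps cost only a
relative error $j^{-2}$ in energy. These two lemmata replace the detour
through the Brown-Ravenhall operator.

Several ideas are borrowed. Splitting by angular momentum, with
hydrogenic orbitals in the low channels, is due to Siedentop and
Weikard \cite{SW87}. Using the Schr\"odinger atom as a reference is the
strategy of \cite{FSW08,FSW09,HS}. The combination of Hardy's
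inequality with the operator monotonicity of the square root in Lemma
\ref{modulus} occurs in \cite{FSW08,HS}. Lemma \ref{down} is a Dirac
counterpart of an argument in \cite{FSW08}, where the square of the
kinetic energy is controlled by the eigenvalue equation. The squared
Dirac operator (Wallmeier and Kutzelnigg \cite{WK}) and the reduction
to upper components (Talman \cite{Talman}; Dolbeault, Esteban, and
S\'er\'e \cite{DES}) are familiar variational tools. The repulsion is
bounded from below by Onsager's positivity argument \cite{Onsager},
after subtracting a Yukawa potential as in Conlon, Lieb, and Yau
\cite{CLY}.

\section{The Hydrogenic Atom: Dirac and Schr\"odinger Compared}

Let $\gh_j$ and $\gH_j=\gh_j\oplus\gh_j$ be the subspaces of total
angular momentum $j\in\nz-\frac12$. We call them channels (see Appendix
\ref{pwa}). By a \emph{density matrix} we mean an operator
$0\leq d\leq1$ of finite rank whose range lies in the form domain of
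$h^\#$ and in a finite sum of channels. Its particle density is denoted
by $\rho_d$.

We recall the solution of the hydrogen atom (\cite[Sections 3 and
14]{BS}, \cite[Section 7.4]{Thaller}). Put $k:=j+\frac12$ and, for
integers $n\geq k$,
\[
  \tau:=\sqrt{k^2-\gamma^2},\qquad N:=\sqrt{(n-k+\tau)^2+\gamma^2}.
\]
The negative spectrum of $h^\#$ in channel $j$ consists of the
eigenvalues
\[
  \lambda^F_{n,j}=c^2\Big(\sqrt{1-\gamma^2/N^2}-1\Big),\qquad
  \lambda^S_{n,j}=-\frac{Z^2}{2n^2}.
\]
In both cases the multiplicity $m_{n,j}$ is $2k$ for $n=k$ and $4k$ for
$n>k$. If $\psi$ is a corresponding eigenfunction of $h^F$, then along
each ray from the origin every spinor component of $r\psi$ has the form
\begin{equation}\label{poly}
  r^\tau\re^{-Zr/N}P(r),\qquad P\text{ a polynomial of degree at most }n-k .
\end{equation}
The same holds for $h^S$ with $\gamma$ replaced by $0$, that is, with
$\tau=k$ and $N=n$.

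\subsection{Bounds on the Eigenvalues}

\begin{lemma}\label{eigen}
  We have $|\lambda^\#_{n,j}|\leq CZ^2n^{-2}$ and
  $s^D(\gamma)Z^2=\sum_j\delta_j$, where
  \[
    \delta_j:=\sum_{n\geq k}m_{n,j}(\lambda^F_{n,j}-\lambda^S_{n,j})
    \quad\text{satisfies}\quad -CZ^2j^{-2}\leq\delta_j\leq0 .
  \]
\end{lemma}

\begin{proof}
  We have $N^2=n^2-2(n-k)(k-\tau)$ and $0\leq k-\tau\leq\gamma^2/k$.
  Moreover $N\geq k$ and $\tau>k-1$. Hence
  \[
    n-1<N\leq n,\qquad N\geq n/2,\qquad n^2-N^2\leq2n/k .
  \]
  Since $t/2\leq1-\sqrt{1-t}\leq t/2+t^2/2$ for $t\in[0,1]$,
  \[
    0\leq\lambda^S_{n,j}-\lambda^F_{n,j}
    \leq\frac{Z^2}2\Big(\frac1{N^2}-\frac1{n^2}+\frac1{N^4}\Big)
    \leq\frac{12Z^2}{kn^3}.
  \]
  This gives the bounds on $\lambda^\#_{n,j}$ and $\delta_j$. Because
  $n-1<N\leq n$, the eigenvalues of $h^F$ increase from each principal
  quantum number $n$ to the next. Thus \eqref{shift} pairs eigenvalues
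  with the same $n$. Its terms have one sign and may be summed channel
  by channel.
\end{proof}

\subsection{Bounds on Expectation Values}

For a normalized eigenfunction with $n=k$, formula \eqref{poly} gives
\begin{equation}\label{nodeless}
  \langle\psi,r^{-1}\psi\rangle=\frac Z{k\tau}.
\end{equation}
For $k=1$ this diverges as $\gamma\to1$. To obtain uniform constants we
work with $r^{-1/2}$ instead.

\begin{lemma}\label{moment}
  Every normalized eigenfunction $\psi$ of $h^\#$ in channel $j$ with
  eigenvalue $\lambda^\#_{n,j}$ satisfies
  $\langle\psi,r^{-1/2}\psi\rangle\leq7\sqrt Z$.
\end{lemma}

\begin{proof}
  In the variable $x=2Zr/N$, a function $f$ of the form \eqref{poly} is
  a linear combination of the Laguerre functions
  $\ell_i(x)=x^\tau\re^{-x/2}L_i^{(2\tau)}(x)$ with $0\leq i\leq n-k$.
  They are orthogonal in $L^2(0,\infty)$ and solve
  \[
    -(x\ell_i')'+\Big(\frac{\tau^2}x+\frac x4\Big)\ell_i
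    =\big(i+\tau+\tfrac12\big)\ell_i .
  \]
  Therefore
  $\|x^{1/2}f'\|^2\leq(n-k+\tau+\frac12)\|f\|^2\leq\frac32N\|f\|^2$, and
  \[
    \int_0^\infty x^{-1/2}|f|^2\,\rd x
    =-4\operatorname{Re}\int_0^\infty x^{1/2}\bar ff'\,\rd x
    \leq4\sqrt{3N/2}\,\|f\|^2 .
  \]
  The boundary terms vanish since $\tau>0$. Now multiply by
  $\sqrt{2Z/N}$, sum over the spinor components, integrate over the
  directions, and use $4\sqrt3<7$.
\end{proof}

Errors will be measured by the operator $T:=\bp^2+Z/r$ in $\gh$.

\begin{lemma}\label{kinetic}
  Let $d$ be a density matrix on $\gh$ with $\tr d\leq Z$ and
  $\tr[(\frac14\bp^2-Z/r)d]\leq0$. Then $\tr(Td)\leq CZ^{7/3}$. If the
  range of $d$ lies in a single channel, then $\tr(Td)\leq CZ^2$.
\end{lemma}

\begin{proof}
  Since $T=6(\frac14\bp^2-Z/r)-(\frac12\bp^2-7Z/r)$, we have
  $\tr(Td)\leq-\tr[(\frac12\bp^2-7Z/r)d]$. The last operator has the
  eigenvalues $-49Z^2/(2n^2)$ with multiplicity $2n^2$. The moduli of
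  the lowest $Z$ of them add up to at most $CZ^{7/3}$. The moduli of
  those in channel $j$ add up to at most
  $CZ^2k\sum_{n\geq k}n^{-2}\leq CZ^2$.
\end{proof}

\subsection{The Dirac Operator at High Angular Momentum}

Hardy's inequality (Appendix \ref{pwa}) and $Z<c$ give
\begin{equation}\label{hardy}
  \Big\|\frac Zr\psi\Big\|\leq\frac cj\|\bp\psi\|
\end{equation}
for all $H^1$-functions $\psi$ in $\gh_j$ or $\gH_j$. Also
$\|D_0\psi\|^2=c^4\|\psi\|^2+c^2\|\bp\psi\|^2$. For $j>1$ the
Kato-Rellich theorem thus shows that the part of $D$ in $\gH_j$ has the
domain $H^1\cap\gH_j$. In particular, $\Lambda$ maps this space into
itself.

\begin{lemma}\label{modulus}
  For $j\geq5$ we have $|D|\geq(1-4j^{-2})c^2+Z/r$ on $\gH_j$.
\end{lemma}

\begin{proof}
  Let $\theta:=1-4j^{-2}$. Since $\theta^2+(2/j)^2\leq1$, the Schwarz
  inequality in $\rz^2$ gives
  $\|D_0\psi\|\geq\theta c^2\|\psi\|+(2c/j)\|\bp\psi\|$. By
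  \eqref{hardy},
  \[
    \|D\psi\|\geq\theta c^2\|\psi\|+\Big\|\frac Zr\psi\Big\|
    \geq\Big\|\Big(\theta c^2+\frac Zr\Big)\psi\Big\| .
  \]
  The claim follows because the square root is operator monotone.
\end{proof}

\section{A Common Functional for the Outer Electrons}

We fix
\[
  L:=Z^{1/11},\qquad\mu:=Z^{3/4},\qquad w(\bx):=\frac{1-\re^{-\mu r}}r,
\]
and assume, until Section \ref{finish}, that $Z$ is large. In
particular $L\geq5$. We have $0\leq w\leq\min\{\mu,1/r\}$ and
$w(0)=\mu$. The Fourier transform of $w$ is a positive multiple of
$|\xi|^{-2}-(|\xi|^2+\mu^2)^{-1}$, so $w$ is positive definite. We
write
\[
  \cD[\rho]:=\frac12\iint\frac{\rho(\bx)\rho(\by)}{|\bx-\by|}\,\rd\bx\,\rd\by ,
\]
and $\cD_w[\rho]$ for the same expression with the kernel $w(\bx-\by)$.

Let $\cK$ be the convex set of density matrices $d$ on $\gh$ with
$\tr d\leq Z$ and range in $\bigoplus_{j\geq L}\gh_j$. Define
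\[
  \cF(d):=\tr(h^Sd)+\cD_w[\rho_d],\qquad e:=\inf_{\cK}\cF,\qquad
  \Sigma^\#:=\sum_{j<L}\sum_{n\geq k}m_{n,j}\lambda^\#_{n,j}.
\]
Both $e$ and $\Sigma^\#$ are finite. We shall prove that
$E^\#=\Sigma^\#+e+O(Z^{21/11})$. One almost minimizer of $\cF$ provides
both the mean field for the lower bound and the trial state for the
upper bound.

\begin{lemma}\label{outer}
  There is a rotation invariant $d\in\cK$ with the following
  properties. Here $d_j$ is its part in channel $j$, $\rho:=\rho_d$,
  and $V:=w*\rho$.
  \begin{align}
    &\tr(Td)\leq CZ^{7/3},\qquad\tr(Td_j)\leq CZ^2,\label{o1}\\
    &\tr(h^Sd)+\cD[\rho]\leq e+CZ^{7/4},\label{o2}\\
    &\tr[(h^S+V)d']-\cD_w[\rho]\geq e-2
    \quad\text{for all }d'\in\cK.\label{o3}
  \end{align}
\end{lemma}

\begin{proof}
  Put $t:=\mu^{-1}Z^{-2}$ and pick $d\in\cK$ with $\cF(d)\leq e+t$.
  Since $\cF$ is convex and rotation invariant, we may replace $d$ by
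  its average over all rotations. Then $d=\sum_jd_j$ (Appendix
  \ref{pwa}). Since $w\geq0$, deleting every block with
  $\tr(h^Sd_j)>0$ only lowers $\cF$. Once this is done, Lemma
  \ref{kinetic} applies to $d$ and to each $d_j$ and gives \eqref{o1}.

  By Young's inequality, the Lieb-Thirring inequality \eqref{LT}, and
  \eqref{o1},
  \[
    \cD[\rho]-\cD_w[\rho]\leq\|\rho\|_{5/3}^2\,\|\re^{-\mu r}/r\|_{5/4}
    \leq CZ^{14/5}\mu^{-7/5}=CZ^{7/4}.
  \]
  This proves \eqref{o2}. Finally, for $d'\in\cK$,
  \[
    \cF(d)-t\leq\cF\big(d+t(d'-d)\big)
    =\cF(d)+t\tr[(h^S+V)(d'-d)]+t^2\cD_w[\rho_{d'}-\rho].
  \]
  As $\cD_w[\rho_{d'}-\rho]\leq\cD_w[\rho_{d'}]+\cD_w[\rho]\leq\mu Z^2=1/t$,
  we get $\tr[(h^S+V)(d'-d)]\geq-2$. Adding
  $\tr[(h^S+V)d]-\cD_w[\rho]=\cF(d)\geq e$ yields \eqref{o3}.
\end{proof}

From now on $d$, $\rho$, and $V$ are those of Lemma \ref{outer}. The
potential $V$ is bounded and radial, and $0\leq V\leq Z/r$ by Newton's
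theorem \eqref{newton}.

\section{Lower Bound on the Energy}

\subsection{From Furry Orbitals to Schr\"odinger Orbitals}

\begin{lemma}\label{down}
  Let $j\geq5$ and let $U$ be a bounded radial function with
  $0\leq U\leq Z/r$. Let $\psi=(u,v)\in\Lambda\gH_j$ be a normalized
  eigenfunction of $h^F+\Lambda U\Lambda$ with eigenvalue $\lambda<0$.
  Then $\langle u,(\frac14\bp^2-Z/r)u\rangle\leq0$ and
  \[
    \lambda\geq\langle u,(h^S+U)u\rangle-5j^{-2}\langle u,Tu\rangle .
  \]
\end{lemma}

\begin{proof}
  Since $U$ is bounded, $\psi$ lies in the domain of $D$ and hence in
  $H^1$. Put $W:=Z/r-U$, $a:=\|\bp u\|$, and $b:=\|\bp v\|$. We
  estimate the norm of $(D+U)\psi=(D_0-W)\psi$ in two ways.

  The eigenvalue equation reads
  $(D+U)\psi=(c^2+\lambda)\psi+(1-\Lambda)U\psi$, and the two terms on
  the right are orthogonal. So, by \eqref{hardy},
  \[
    \|(D+U)\psi\|^2\leq(c^2+\lambda)^2+c^2j^{-2}(a^2+b^2).
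  \]
  On the other hand, $\beta$ anticommutes with $\balpha\cdot\bp$, and
  $0\leq W\leq Z/r$. Using \eqref{hardy} again,
  \begin{align*}
    \|(D_0-W)\psi\|^2
    &=c^4-2c^2\langle\psi,\beta W\psi\rangle
    +\|c\bsigma\cdot\bp v-Wu\|^2+\|c\bsigma\cdot\bp u-Wv\|^2\\
    &\geq c^4-2c^2\langle u,Wu\rangle+c^2(a^2+b^2-4ab/j).
  \end{align*}
  Combining the two bounds with $4ab/j\leq8a^2/j^2+b^2/2$, we find
  \[
    2\lambda+\lambda^2/c^2\geq(1-9j^{-2})a^2-2\langle u,Wu\rangle .
  \]
  Lemma \ref{modulus} gives $\lambda\geq-4c^2j^{-2}$, so that
  $\lambda^2/c^2\leq-4j^{-2}\lambda$. Hence
  \begin{equation}\label{key}
    (1-2j^{-2})\lambda\geq\tfrac12(1-9j^{-2})a^2-\langle u,Wu\rangle .
  \end{equation}
  The left side is negative and $9j^{-2}\leq\frac12$, which proves the
  first claim. Inequality \eqref{key} also gives
  $|\lambda|\leq2\langle u,(Z/r)u\rangle$. Since
  $h^S+U=\frac12\bp^2-W$, it can be rewritten as
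  \[
    \lambda\geq\langle u,(h^S+U)u\rangle-j^{-2}\big(\tfrac92a^2+2|\lambda|\big),
  \]
  and the second claim follows.
\end{proof}

\subsection{Reduction to One Particle}

\begin{proposition}\label{lower}
  For $\#\in\{F,S\}$ we have $E^\#\geq\Sigma^\#+e-CZ^{21/11}$.
\end{proposition}

\begin{proof}
  Expanding $\cD_w[\sum_\nu\delta_{\bx_\nu}-\rho]\geq0$ and using
  $w\leq1/r$ gives
  \[
    \sum_{\nu<\nu'}\frac1{|\bx_\nu-\bx_{\nu'}|}
    \geq\sum_{\nu=1}^ZV(\bx_\nu)-\cD_w[\rho]-\tfrac12\mu Z .
  \]
  Consider $h^S+V$ if $\#=S$, and $h^F+\Lambda V\Lambda$ if $\#=F$.
  This operator is reduced by the channels. It is bounded from below by
  $h^\#$, so its negative spectrum is discrete. By the Pauli principle,
  \begin{equation}\label{pauli}
    E^\#\geq\sum_i\varepsilon_i-\cD_w[\rho]-\tfrac12Z^{7/4},
  \end{equation}
  where the $\varepsilon_i$ are its lowest negative eigenvalues, at
  most $Z$ in number. We choose orthonormal eigenfunctions $\psi_i$,
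  each in a single channel $j_i$. Since $V\geq0$, the min-max principle
  gives $\sum_{j_i<L}\varepsilon_i\geq\Sigma^\#$.

  For $j_i\geq L$ let $u_i:=\psi_i$ if $\#=S$, and let $u_i$ be the
  upper component of $\psi_i$ if $\#=F$. Set
  $d':=\sum_{j_i\geq L}|u_i\rangle\langle u_i|$. This is a compression
  of a projection of rank at most $Z$, so $d'\in\cK$. We claim that
  \begin{equation}\label{high}
    \sum_{j_i\geq L}\varepsilon_i\geq\tr[(h^S+V)d']-CZ^2/L .
  \end{equation}
  For $\#=S$ there is equality without the last term. For $\#=F$, the
  first claim of Lemma \ref{down} shows that Lemma \ref{kinetic}
  applies to each block $d'_j$. The second claim then gives
  \eqref{high}, since $\sum_{j\geq L}j^{-2}\tr(Td'_j)\leq CZ^2/L$.

  The proposition follows from \eqref{pauli}, \eqref{high}, and
  \eqref{o3}, as $Z^2/L=Z^{21/11}$.
\end{proof}

\section{Upper Bound on the Energy}

\subsection{From Schr\"odinger Orbitals to Furry Orbitals}

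\begin{lemma}\label{up}
  Let $j\geq5$, let $U$ be a radial function with $0\leq U\leq Z/r$,
  and let $u\in H^1\cap\gh_j$. Then $\psi:=\Lambda(u,0)$ satisfies
  \[
    \langle\psi,(h^F+U)\psi\rangle
    \leq\langle u,(h^S+U)u\rangle+2j^{-2}\|\bp u\|^2 .
  \]
\end{lemma}

\begin{proof}
  Put $W:=Z/r-U$, $A:=D-c^2+U$, $\phi:=(u,0)$, and
  $\eta:=(1-\Lambda)\phi$. Since $D\eta=-|D|\eta$ and $U\leq Z/r$, Lemma
  \ref{modulus} gives
  $\langle\eta,A\eta\rangle\leq-(2-4j^{-2})c^2\|\eta\|^2$. We insert
  $\psi=\phi-\eta$ and maximize over $\|\eta\|$:
  \begin{align*}
    \langle\psi,A\psi\rangle
    &\leq\langle\phi,A\phi\rangle+2\|A\phi\|\|\eta\|-(2-4j^{-2})c^2\|\eta\|^2\\
    &\leq\langle\phi,A\phi\rangle+\frac{\|A\phi\|^2}{(2-4j^{-2})c^2}.
  \end{align*}
  Now $A\phi=(-Wu,c\bsigma\cdot\bp u)$. Thus
  $\langle\phi,A\phi\rangle=-\langle u,Wu\rangle$ and, by
  \eqref{hardy}, $\|A\phi\|^2\leq c^2(1+j^{-2})\|\bp u\|^2$. It remains
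  to note that $(1+j^{-2})/(2-4j^{-2})\leq\frac12+2j^{-2}$.
\end{proof}

\subsection{The Trial Density Matrix}

Every density matrix $g$ on the one-particle space of $h^\#$ with
$\tr g\leq Z$ satisfies
\begin{equation}\label{vp}
  E^\#\leq\tr(h^\#g)+\cD[\rho_g].
\end{equation}
For $\tr g=Z$ this is Lieb's variational principle (Appendix
\ref{tools}). Otherwise take a channel $j$ not occupied by $g$ with
$2k\geq Z$. Add to $g$ the projection onto the eigenspace of
$\lambda^\#_{k,j}$, multiplied by $(Z-\tr g)/(2k)$. This lowers the
first term in \eqref{vp}. By \eqref{nodeless} and \eqref{newton} it
raises the second term by at most $Z^3/(k\tau)$, which tends to zero as
$j\to\infty$.

\begin{proposition}\label{upper}
  For $\#\in\{F,S\}$ we have $E^\#\leq\Sigma^\#+e+CZ^{21/11}$.
\end{proposition}

\begin{proof}
  \emph{Low angular momenta.} Let $g_0$ be the projection onto the
  eigenspaces of $h^\#$ with $j<L$ and $n\leq L^3$. Its density
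  $\rho_0$ is radial, and $M:=\tr g_0\leq CL^5\leq Z$. By Lemma
  \ref{eigen},
  \begin{equation}\label{core1}
    \tr(h^\#g_0)\leq\Sigma^\#+CZ^2\sum_{j<L}k\sum_{n>L^3}n^{-2}
    \leq\Sigma^\#+CZ^2/L .
  \end{equation}
  By \eqref{newton}, the inequality $\max\{r,r'\}\geq\sqrt{rr'}$, and
  Lemma \ref{moment},
  \begin{equation}\label{core2}
    \cD[\rho_0]\leq\frac12\Big(\int\rho_0\,r^{-1/2}\Big)^2\leq CZM^2 .
  \end{equation}

  \emph{High angular momenta.} Let $d_1:=(1-M/Z)d$, with density
  $\rho_1\leq\rho$. We claim that
  \begin{equation}\label{trial}
    E^\#\leq\tr(h^\#g_0)+\tr(h^Sd_1)+\cD[\rho_0+\rho_1]+CZ^2/L .
  \end{equation}
  For $\#=S$ this is \eqref{vp} with $g=g_0+d_1$. For $\#=F$ we take
  $g=g_0+\tilde d_1$, where $\tilde d_1:=\Lambda(d_1\oplus0)\Lambda$.
  The two summands occupy different channels and
  $\tr\tilde d_1\leq\tr d_1\leq Z-M$. So $g$ is admissible in
  \eqref{vp}. The density $\tilde\rho_1$ of $\tilde d_1$ is radial. The
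  potential
  \[
    U:=\big(\rho_0+\tfrac12\rho_1+\tfrac12\tilde\rho_1\big)*\frac1{|\cdot|}
  \]
  is generated by a radial charge of total mass at most $Z$. Hence
  $0\leq U\leq Z/r$. It is chosen so that
  \[
    \cD[\rho_0+\tilde\rho_1]-\cD[\rho_0+\rho_1]=\int U(\tilde\rho_1-\rho_1).
  \]
  We apply Lemma \ref{up} to the eigenfunctions of each block of $d_1$
  and use \eqref{o1}:
  \begin{align*}
    &\tr(h^F\tilde d_1)+\cD[\rho_0+\tilde\rho_1]
    -\tr(h^Sd_1)-\cD[\rho_0+\rho_1]\\
    &\qquad=\tr[(h^F+U)\tilde d_1]-\tr[(h^S+U)d_1]
    \leq2\sum_{j\geq L}j^{-2}\tr(\bp^2d_j)\leq CZ^2/L .
  \end{align*}
  This proves \eqref{trial}.

  \emph{Collecting the terms.} By \eqref{o1},
  $\int\rho/r\leq CZ^{4/3}$. Since $h^S\geq-Z/r$ and
  $\rho_0*|\cdot|^{-1}\leq M/r$, we get
  \begin{align*}
    \tr(h^Sd_1)&\leq\tr(h^Sd)+CMZ^{4/3},\\
    \cD[\rho_0+\rho_1]&\leq\cD[\rho_0]+\cD[\rho]+CMZ^{4/3}.
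  \end{align*}
  Inserting these bounds, \eqref{core1}, \eqref{core2}, and \eqref{o2}
  into \eqref{trial} yields
  \[
    E^\#\leq\Sigma^\#+e+C\big(Z^2/L+L^{10}Z+L^5Z^{4/3}+Z^{7/4}\big).
  \]
  For $L=Z^{1/11}$ the first two errors equal $Z^{21/11}$, and the
  other two are smaller.
\end{proof}

\section{Completing the Proof}\label{finish}

\begin{proof}[Proof of Theorem \ref{comparison}]
  Let $Z$ be larger than a suitable absolute constant. When we subtract
  the estimates of Propositions \ref{lower} and \ref{upper} for the two
  atoms, $e$ cancels:
  \[
    |E^F-E^S-(\Sigma^F-\Sigma^S)|\leq CZ^{21/11}.
  \]
  By Lemma \ref{eigen},
  \[
    |\Sigma^F-\Sigma^S-s^D(\gamma)Z^2|=\sum_{j\geq L}|\delta_j|
    \leq CZ^2/L=CZ^{21/11}.
  \]
  For the finitely many remaining $Z$ it suffices that all terms are
  bounded uniformly in $\gamma$. Indeed, Lemma \ref{eigen} gives
  $|s^D(\gamma)|\leq C$ and $E^\#\geq-CZ^3$, while \eqref{vp} with
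  $g=0$ gives $E^\#\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  The non-relativistic Scott correction (Siedentop and Weikard
  \cite{SW87,SW89}; quoted in this form in \cite{FSW08}) states that
  \begin{equation}\label{scott}
    \big|E^S-E_\mathrm{TF}(Z)-\tfrac12Z^2\big|\leq CZ^{47/24}.
  \end{equation}
  Since $21/11<47/24$, the claim follows from Theorem \ref{comparison}.
\end{proof}

By the theorem of Fefferman and Seco \cite{FS90,FS94}, the left side of
\eqref{scott} is even $O(Z^{5/3})$. With this input, the error in
Theorem \ref{main} improves to $CZ^{21/11}$.

\appendix

\section{Angular Momentum Channels}\label{pwa}

We refer to \cite[Section 4.6]{Thaller} for the following facts. The
group $SU(2)$ acts on $\gh$ by rotations, with generators
$\mathbf J=\bx\times\bp+\frac12\bsigma$. On $\gH$ it acts in the same
way on both components. The channel $\gh_j$ is the eigenspace of
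$\mathbf J^2$ with eigenvalue $j(j+1)$. Every rotation invariant
operator is reduced by the channels. This applies to $D$, $\Lambda$,
$\bp^2$, and radial potentials. A rotation invariant density matrix has
a radial density.

The rotations of a vector in $\gh_j$ span a space of dimension at most
$(2j+1)^2$. Hence the rotational average of a density matrix has finite
rank and is again a density matrix.

The space $\gh_j$ contains only the orbital angular momenta
$l=j\pm\frac12$. At orbital angular momentum $l$, Hardy's inequality
reads $\bp^2\geq(l+\frac12)^2r^{-2}$. Thus $\bp^2\geq j^2r^{-2}$ on
$\gh_j$ and on $\gH_j$.

\section{Standard Tools}\label{tools}

\emph{Newton's theorem} \cite[Theorem 9.7]{LL}. For a radial
$0\leq\varrho\in L^1(\rz^3)$,
\begin{equation}\label{newton}
  \int\frac{\varrho(\by)}{|\bx-\by|}\,\rd\by
  =\int\frac{\varrho(\by)}{\max\{|\bx|,|\by|\}}\,\rd\by .
\end{equation}

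\emph{The Lieb-Thirring inequality} \cite{LT}. For every density matrix
$d$ on $\gh$,
\begin{equation}\label{LT}
  \int\rho_d^{5/3}\leq C\tr(\bp^2d).
\end{equation}

\emph{Lieb's variational principle} \cite{Lieb}. Let $g$ be a density
matrix with $\tr g=Z$. Then there is a mixed state on the $Z$-fold
antisymmetric tensor product of the range of $g$ whose one-particle
density matrix is $g$, and whose Coulomb repulsion is at most the
Hartree-Fock repulsion of $g$. Since the exchange term is non-positive,
this repulsion is at most $\cD[\rho_g]$.

\end{document}
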